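\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Zeros of one-forms and homogeneous degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corr\^ea, Koll\'ar, Schreieder and Wang found five-dimensional counterexamples to Kotschick's conjecture on one-forms without zeros and to the Bobadilla--Koll\'ar conjecture on homotopy fiber bundles, and they left dimension four open. We settle the four-dimensional problem for degenerations that are equivariant under $\C^*$: in this class both conjectures are true up to dimension four, and false from dimension five on. In arbitrary dimension, we show that an integer is the weight of a singular equivariant homology fiber bundle exactly when it has two distinct prime factors.
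\end{abstract}

\maketitle

\section{Introduction}

A question of Kotschick \cite{Kotschick} led Schreieder and Yang \cite{SY} to the following

\begin{conjecture}\label{conj:K}
For a morphism $f:X\to A$ from a compact K\"ahler manifold to a complex torus, the two conditions below are equivalent:
\begin{itemize}
\item[(A)] some holomorphic one-form in $f^*H^0(A,\Omega^1_A)$ has no zeros on $X$;
\item[(B)] some class in $f^*H^1(A,\R)$ is represented by a real closed one-form without zeros.
\end{itemize}
\end{conjecture}

Kotschick's conjecture is the case of the Albanese morphism, where (B) means that $X$ fibers smoothly over the circle \cite{Tischler}. Taking real parts shows that (A) implies (B). The converse holds for surfaces and for projective threefolds \cite{Kotschick,Sch,HS}.

Recall that a proper morphism is an \emph{$R$-homology fiber bundle} if its higher direct images with coefficients in the ring $R$ are local systems. It is a \emph{homotopy fiber bundle} if, locally on the base, the inclusion of each fiber is a homotopy equivalence. When $A$ is simple, (B) forces $f$ to be a $\Z$-homology fiber bundle \cite[Corollary 3.4]{SY}. Bobadilla and Koll\'ar \cite{BK} conjectured that $\Z$-homology fiber bundles between complex manifolds, and in particular homotopy fiber bundles, are smooth.

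These conjectures are now known to be false. Corr\^ea and Koll\'ar \cite{CK} found singular $\Z$-homology fiber bundles, and Schreieder and Wang \cite{SW} turned them into singular homotopy fiber bundles by blowing up. The smallest examples of Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW} are fivefolds over $\PP^1$ with simply connected fibers. Their pullbacks to an elliptic curve violate Conjecture \ref{conj:K}. Whether such examples exist in dimension four is left open in \cite[Remark 2]{CKSW}.

The constructions just mentioned start from the family $x^2+y^3=t$, which has an action of $\C^*$ of weight six on $t$. We study all degenerations with a symmetry of this kind.

\begin{definition}
A \emph{homogeneous degeneration of weight $d\geq1$} is a surjective projective morphism $f:X\to\A^1$ from a smooth connected complex variety, together with a faithful action of $\C^*$ on $X$ such that $f(\lambda x)=\lambda^df(x)$.

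A morphism from a smooth projective variety onto a curve is \emph{locally homogeneous} if, over a small disc around each critical value, each of its connected components is biholomorphic over the disc to the restriction of a homogeneous degeneration.
\end{definition}

Thus homogeneous degenerations include all test configurations with smooth total space. They may have nontrivial finite monodromy, and nothing is assumed about the dimension or the singularities of the critical locus. The main theorem of this paper is

\begin{mainthm}\label{thm:A}
Let $f:X\to\A^1$ be a homogeneous degeneration with $\dim X\leq4$. Suppose that $f$ is a $\Z$-homology fiber bundle and is not smooth. Then the fibers of $f$ have positive first Betti number, and there is a connected finite abelian \'etale cover $X'\to X$ such that $X'\to\A^1$ is not a $\Z$-homology fiber bundle.
\end{mainthm}

This gives the exact range in which the two conjectures hold in the homogeneous case.

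\begin{corollary}\label{cor:BK}
A non-smooth homogeneous degeneration of dimension $n$ which is a homotopy fiber bundle exists if and only if $n\geq5$.
\end{corollary}

\begin{corollary}\label{cor:K}
Conjecture \ref{conj:K} holds for all locally homogeneous morphisms from smooth projective $n$-folds to elliptic curves if and only if $n\leq4$.
\end{corollary}

Our second result holds in all dimensions. It shows in particular that the weight six of the known examples is the smallest possible.

\begin{mainthm}\label{thm:B}
Let $p$ be a prime and $k\geq0$. A homogeneous degeneration of weight $p^k$ which is an $\F_p$-homology fiber bundle is smooth. Conversely, every integer with two distinct prime factors is the weight of a non-smooth homogeneous degeneration which is a homotopy fiber bundle with simply connected fibers.
\end{mainthm}

The threefold results in \cite{HS} rest on the minimal model program. We use Smith theory instead. If a power $q$ of a prime $p$ divides the weight, then the fixed locus of $\mu_q\subset\C^*$ is an $\F_p$-homology fiber bundle of smaller dimension. A first application of this fact determines the fixed points of $\C^*$ in the critical locus. A second application, for a prime read off from the Taylor series of $f$, shows that the critical locus contains the source of the action. The source carries the whole fundamental group, so the singularities become visible on a finite cover. Smith theory for the finite subgroups of $\C^*$ is a familiar tool from the work of Koras and Russell on contractible threefolds \cite{KR}.

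We stress that the action is used throughout. We do not settle Kotschick's conjecture for arbitrary fourfolds.

\section{Torus actions and homology fiber bundles}

In this section $f:X\to\A^1$ is a homogeneous degeneration of weight $d$ and dimension $n$. We write
\[
X_0=f^{-1}(0),\qquad F=f^{-1}(1),\qquad Z=\{x\in X\mid df_x=0\}.
\]
Faithfulness of the action only serves to normalize $d$, and it is not needed in this section. We will therefore also apply the results below to invariant subvarieties on which the action has a finite kernel.

The action makes $f$ a locally trivial fibration over $\C^*$. Hence $Z$ is an invariant closed subset of the projective variety $X_0$, and if $Z\neq\emptyset$, then $Z^{\C^*}\neq\emptyset$. The inclusion $X_0\subset X$ is a homotopy equivalence. It follows that $f$ is an $R$-homology fiber bundle if and only if
\[
H^*(X,F;R)=0 .
\]
For brevity we then call $X$ \emph{$R$-acyclic}. By the universal coefficient theorem, $\Z$-acyclic implies $\F_p$-acyclic for every $p$, and $\F_p$-acyclic for one $p$ implies $\Q$-acyclic.

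We recall some facts on the Bia\l ynicki-Birula decomposition, see \cite{BB} and \cite[\S1]{HRV}. A \emph{fixed component} is a connected component $T$ of $X^{\C^*}$. It is a smooth projective subvariety of $X_0$. Put
\[
T^+=\{x\mid \lim_{\lambda\to0}\lambda x\in T\},\qquad
T^-=\{x\mid \lim_{\lambda\to\infty}\lambda x\in T\}.
\]
The limit maps $T^\pm\to T$ are Zariski locally trivial bundles of affine spaces with linear actions. We denote their ranks by $n^\pm(T)$. We have $T^-\subset X_0$. Since $f$ is proper, $X$ is the disjoint union of the sets $T^+$, and $H^k(X,\Q)$ has a filtration by Hodge structures with graded pieces
\begin{equation}\label{eq:BB}
H^{k-2n^-(T)}(T,\Q)(-n^-(T)).
\end{equation}

There is a unique fixed component $S$ with $n^-(S)=0$, called the \emph{source}. The inclusion induces an isomorphism
\begin{equation}\label{eq:pi1}
\pi_1(S)\cong\pi_1(X).
\end{equation}
Indeed, this map is onto because $S^+$ is open and dense in $X$. It has a left inverse because $S^+\to S$ extends to $X$ outside a subset of codimension at least two.

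Near a point of $T$ we use coordinates that are eigenfunctions, and we say that $x$ has \emph{weight} $a$ if $x\circ\lambda=\lambda^ax$. Then $T^+$ is cut out by the $n^-(T)$ coordinates of negative weight, and $T^-$ by the $n^+(T)$ coordinates of positive weight. Only monomials of weight $d$ occur in the Taylor series of $f$. In particular $n^+(T)\geq1$.

Finally, embed $X_0$ equivariantly into the projectivization of a representation $\bigoplus_i V_i$, where $\C^*$ acts on $V_i$ with weight $i$. Each $T$ lies in one of the subspaces $\PP(V_i)$, and we call $\ell(T)=i$ its \emph{level}. The limits of $x\in X_0$ for $\lambda\to0$ and $\lambda\to\infty$ have as their levels the smallest and the largest $i$ with $x_i\neq0$. These two levels differ unless $x$ is fixed.

\begin{lemma}\label{lem:irr}
Suppose that $X$ is $\Q$-acyclic. Then $F$ is connected and $X_0$ is irreducible. If $X$ is $\Z$-acyclic, then $X_0$ is also reduced. Moreover:
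\begin{enumerate}
\item At most one fixed component $T$ has $n^+(T)=1$. Near each of its points, $f$ is a unit times $x^k$ for some $k\geq 1$, where $x$ is the coordinate of positive weight. In particular, the weight of $x$ divides $d$.
\item If $n^-(T)=1$, then $f$ does not vanish identically on $T^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism $H^*(X_0,\Q)\cong H^*(F,\Q)$ in degrees $0$ and $2n-2$ shows that $F$ is connected and that $X_0$ is irreducible. If $X_0$ has multiplicity $m$, then $[F]$ is divisible by $m$ in $H_{2n-2}(X,\Z)$. In the $\Z$-acyclic case $[F]$ generates this infinite cyclic group, so $m=1$.

(1) If $n^+(T)=1$, then $T^-$ has dimension $n-1$ and so it is dense in $X_0$. This can happen for only one $T$. It also implies that $\ell(T)$ is the largest level, so that $X_0\cap T^+=T$. Hence $f$ does not vanish identically on the $x$-axis, and a monomial $x^k$ of weight $d$ occurs in $f$. All other coordinates have weight $\leq0$, so every monomial of weight $d$ is divisible by $x^k$.

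(2) Otherwise $T^+$ is an $(n-1)$-dimensional, hence dense, subset of $X_0$. Then $\ell(T)$ is the smallest level. This is impossible, because $T^-\neq T$.
\end{proof}

Let $q$ divide $d$. Then $\mu_q$ preserves $f$, and its fixed locus $X^{\mu_q}$ is smooth, invariant under $\C^*$, and contains $X^{\C^*}$. At a point of $X^{\mu_q}$, the differential $df$ vanishes on the nontrivial eigenspaces of $\mu_q$. Therefore
\begin{equation}\label{eq:crit}
\operatorname{Crit}\bigl(f|_{X^{\mu_q}}\bigr)=Z\cap X^{\mu_q}.
\end{equation}

\begin{lemma}\label{lem:smith}
Let $q$ be a power of the prime $p$ which divides $d$, and suppose that $X$ is $\F_p$-acyclic. Then every connected component $Y$ of $X^{\mu_q}$ maps onto $\A^1$ and is a $\Q$-acyclic homogeneous degeneration.
\end{lemma}

\begin{proof}
By Smith's theorem \cite[Chapter III]{Bredon}, if a finite $p$-group acts simplicially on a finite-dimensional pair with vanishing $\F_p$-homology, then the pair of fixed loci has vanishing $\F_p$-homology. Applying this to $(X,F)$ gives $H^*(Y,Y\cap F;\F_p)=0$. In particular $Y\cap F\neq\emptyset$, and the lemma follows.
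\end{proof}

The next identity is an elementary case of the dimensional reduction used in Donaldson--Thomas theory, cf.\ \cite{BBS}. It takes place in the Grothendieck ring of varieties, where $\mathbb L=[\A^1]$.

\begin{lemma}\label{lem:motivic}
Let $Y=X^{\mu_d}$. For a fixed component $T$, let $r(T)$ be the rank of $T^+\cap Y\to T$. Then
\[
[Y\cap X_0]-[Y\cap F]=\sum_T\mathbb L^{r(T)}\,[Z\cap T].
\]
\end{lemma}

\begin{proof}
The fiber of $T^+\cap Y$ over $t\in T$ is an affine space whose coordinates have weights in $\{d,2d,3d,\dots\}$. The restriction of $f$ to it is therefore a linear form in the coordinates of weight $d$. This form is zero exactly when $df_t=0$. Over $T\setminus Z$, the loci $f=0$ and $f=1$ in $T^+\cap Y$ are Zariski locally trivial affine bundles of the same rank, so their classes cancel. Over $Z\cap T$, the first locus is everything and the second is empty. Now sum over $T$.
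\end{proof}

The following consequence can also be deduced from A'Campo's theorem \cite{ACampo}.

\begin{corollary}\label{cor:euler}
If $X$ is $\Q$-acyclic, then the topological Euler characteristic of $Z^{\C^*}$ is zero.
\end{corollary}

\begin{proof}
Let $Y=X^{\mu_d}$. The varieties $Y\cap X_0$ and $X_0$ have the same fixed locus under $\C^*$, so $\chi(Y\cap X_0)=\chi(X_0)=\chi(F)$. A generator of $\mu_d$ acts trivially on $H^*(X,\Q)$, hence on $H^*(F,\Q)$. The Lefschetz formula for automorphisms of finite order then gives $\chi(Y\cap F)=\chi(F)$. We conclude by Lemma \ref{lem:motivic}.
\end{proof}

\section{The proof}

We first prove Theorem \ref{thm:B}, then Theorem \ref{thm:A}, and finally the corollaries. The examples needed for sharpness are collected in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $d=p^k$ and that $X$ is $\F_p$-acyclic. Put $Y=X^{\mu_d}$. By Lemma \ref{lem:smith}, the restriction maps
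\[
H^*(Y\cap X_0,\Q)\longleftarrow H^*(Y,\Q)\longrightarrow H^*(Y\cap F,\Q)
\]
are isomorphisms of mixed Hodge structures. Hence the projective varieties $Y\cap X_0$ and $Y\cap F$ have the same virtual Poincar\'e polynomial. The virtual Poincar\'e polynomial of a nonempty variety has positive leading coefficient. So Lemma \ref{lem:motivic} forces $Z\cap T=\emptyset$ for all $T$, and therefore $Z=\emptyset$. The converse statement is Proposition \ref{prop:ex}(1).
\end{proof}

In dimension at most three we need a description that uses only rational coefficients, because this is all that Lemma \ref{lem:smith} provides.

\begin{proposition}\label{prop:three}
Let $f:X\to\A^1$ be a $\Q$-acyclic homogeneous degeneration with $\dim X\leq3$ and $Z\neq\emptyset$.
\begin{enumerate}
\item Every fixed component that meets $Z$ is contained in $Z$, and it is an elliptic curve or a surface with topological Euler characteristic zero.
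\item We have $b_1(F)>0$, and some connected finite abelian \'etale cover of $X$ is not $\Q$-acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\C^*$ fixes $X_0$ pointwise. Then the source $S$ is the reduction of $X_0$, and $X=S^+$ is a line bundle over $S$. By Lemma \ref{lem:irr}(1), $f$ is locally a unit times $x^k$, where $x$ is the fiber coordinate. As $Z\neq\emptyset$, we have $k\geq2$ and $Z=S$. Corollary \ref{cor:euler} gives $\chi(S)=0$. This proves (1), and also $b_1(F)=b_1(S)>0$. Furthermore, $F\to S$ is a connected $\mu_k$-torsor. The cyclic cover $X\times_SF\to X$ is connected, while its general fiber $F\times_SF$ over $\A^1$ is not. So this cover is not $\Q$-acyclic.

From now on we suppose that $\C^*$ does not fix the irreducible variety $X_0$ pointwise. Then all fixed components have dimension at most $\dim X-2$.

\smallskip
\emph{Step 1: the fixed curves.}
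The set $Z^{\C^*}$ is nonempty and has Euler characteristic zero. It must therefore contain a fixed curve of positive genus, and so $\dim X=3$. A fixed curve has $(n^+,n^-)=(2,0)$ or $(1,1)$. By Lemma \ref{lem:irr}(1) and the uniqueness of the source, there is at most one curve of each type. By \eqref{eq:BB}, these curves account for $b_1(X)$ and $b_3(X)$, respectively. Poincar\'e duality on the surface $F$ gives $b_1(X)=b_3(X)$. Hence both curves exist and have the same genus $g\geq1$. The first is the source $S$, and we call the second $T$. We record that
\begin{equation}\label{eq:ST}
S\subset Z\quad\text{or}\quad T\subset Z.
\end{equation}
From \eqref{eq:BB} we also read off that $p_g(F)=0$ and $q(F)=g$.

Since $X$ is smooth and $g\geq1$, the projection $S^+\to S$ extends to a $\C^*$-invariant morphism $h:X\to S$. It is surjective on $F$, because $\C^*\cdot F$ is dense in $X$. It is surjective on $T$, because $T^-$ is dense in $X_0$.

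\smallskip
\emph{Step 2: the following three conditions cannot all hold.}
\begin{itemize}
\item[(i)] $F$ is birationally ruled;
\item[(ii)] $h|_F$ has connected fibers;
\item[(iii)] $h|_T$ has degree one.
\end{itemize}
Assume that they do, and let $s\in S$ be general. Then $X_s=h^{-1}(s)$ is a smooth surface. By (i) and (ii), the general fiber of $f:X_s\to\A^1$ is $\PP^1$. The complement of $T^-$ in $X_0$ has dimension at most one, so it meets $X_s$ in a finite set. By (iii), $T^-\cap X_s$ is a single affine line. Hence the special fiber of $X_s\to\A^1$ is irreducible. An irreducible fiber of a $\PP^1$-fibration on a smooth surface is reduced and smooth, by adjunction. Thus $Z\cap X_s=\emptyset$. Both $S$ and $T$ meet $X_s$, which contradicts \eqref{eq:ST}.

\smallskip
\emph{Step 3: the genus is one.}
We use the classification of non-ruled surfaces with $p_g=0$ and $q\geq1$, see \cite[Theorem VI.13]{Beauville}. Such a surface has $q=1$. It is birational to $(B\times C)/G$, where $B$ and $C$ are curves of positive genus, the finite group $G$ acts on both and acts freely on their product, and $B/G$ is elliptic. Moreover, either $G$ acts freely on $B$, or $C$ is elliptic.

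If $g\geq2$, this classification gives (i). The Riemann--Hurwitz formula gives (iii). It also gives (ii), because the Stein factorization of $h|_F$ has genus at most $q(F)=g$. By Step 2 we must have $g=1$. In particular $b_1(F)=2$. Now $\chi(Z^{\C^*})$ is the number of isolated points of $Z^{\C^*}$, so there are none. This proves (1).

\smallskip
\emph{Step 4: covers.}
For an isogeny $\tilde S\to S$, the pullback $X\times_S\tilde S$ is a connected abelian \'etale cover of $X$, and it is again a homogeneous degeneration. Suppose that all these covers are $\Q$-acyclic.

The Stein factorization of $h|_F$ has genus one, so it is \'etale over $S$. Taking it for $\tilde S$ and using that the general fiber of the cover is connected, we get (ii). Taking $\tilde S=T$ and using the uniqueness in Lemma \ref{lem:irr}(1), we get (iii). By Step 2, $F$ is not ruled. Thus $F$ is birational to $(B\times C)/G$ as in Step 3. Both $S$ and $B/G$ are the base of its Albanese fibration, so we may identify them.

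Let $G_0\subset G$ be the kernel of the action on $H^1(C,\Q)$. The stabilizer of a point of $B$ is either trivial or acts freely on the elliptic curve $C$. In both cases it lies in $G_0$. Hence $\tilde S=B/G_0\to S$ is \'etale. The general fiber of $X\times_S\tilde S$ is birational to $(B\times C)/G_0$, which has $b_1\geq4$. On the other hand, $b_1(X\times_S\tilde S)=2$ by \eqref{eq:pi1}. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:three} we may assume that $\dim X=4$. By Theorem \ref{thm:B}, the weight $d$ is greater than one. For a prime $p$ dividing $d$, let $d_p$ be the largest power of $p$ that divides $d$. The action is faithful, so the components of $X^{\mu_{d_p}}$ have dimension at most three. They are $\Q$-acyclic by Lemma \ref{lem:smith}, and each fixed component of $X$ is a fixed component of one of them. By \eqref{eq:crit} and Proposition \ref{prop:three}(1), every fixed component that meets $Z$ lies in $Z$, and it is an elliptic curve or a surface with Euler characteristic zero.

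Among the fixed components in $Z$, choose one of smallest level and call it $T$. Since $Z$ is closed and invariant, this choice implies
\begin{equation}\label{eq:lowest}
Z\cap T^-=T.
\end{equation}

\smallskip
\emph{We claim that $T$ is the source.} Suppose instead that $n^-(T)\geq1$. If $n^+(T)=1$, then $f$ is smooth along $T$ by Lemma \ref{lem:irr}(1), because $X_0$ is reduced. This contradicts $T\subset Z$. So $n^+(T)\geq2$. As $\dim X=4$ and $\dim T\geq1$, the only possibility is
\[
\dim T=1,\qquad n^+(T)=2,\qquad n^-(T)=1.
\]
Choose coordinates $(w,x,y,z)$ at a point of $T$, of weights $(0,a,b,-c)$ with $a,b,c>0$.

The $z$-axis lies in $T^-$. By \eqref{eq:lowest}, $df$ does not vanish identically along it. Every monomial of $f$ involves $x$ or $y$. So, after possibly interchanging $x$ and $y$, a monomial $xz^k$ occurs in $f$. We have $k\geq1$ because $T\subset Z$, and hence
\begin{equation}\label{eq:big}
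a=d+kc>d.
\end{equation}
It follows that $x$ does not occur in the restriction of $f$ to $T^+=\{z=0\}$. This restriction is nonzero by Lemma \ref{lem:irr}(2). It therefore equals $u(w)y^m$ with $u\neq0$ and $mb=d$. Using $T\subset Z$ once more, we see that $m\geq2$.

Now choose a prime $p$ that divides $m$. Then $d_p$ does not divide $b$. Let $Y$ be the component of $X^{\mu_{d_p}}$ containing $T$. Locally, $Y$ is cut out by those coordinates whose weight is not divisible by $d_p$, and so $y$ vanishes on $Y$. By Lemma \ref{lem:smith}, $Y$ is a $\Q$-acyclic homogeneous degeneration. In particular it has a coordinate of positive weight along $T$, and $x$ is the only candidate. Lemma \ref{lem:irr}(1), applied to $Y$, shows that $a$ divides $d$. This contradicts \eqref{eq:big} and proves the claim.

\smallskip
Since $T$ is a curve or a surface with $\chi(T)=0$, we have $b_1(T)>0$. The claim and \eqref{eq:pi1} give $b_1(F)=b_1(X)=b_1(T)>0$.

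It remains to find the cover. Let $p$ be any prime dividing $d$, and let $Y$ be the component of $X^{\mu_{d_p}}$ containing $T$. By Proposition \ref{prop:three}(2), there is a connected finite abelian \'etale cover $Y'\to Y$ which is not $\Q$-acyclic. As $T$ is the source of both $X$ and $Y$, \eqref{eq:pi1} gives $\pi_1(Y)\cong\pi_1(X)$. Hence $Y'$ is the restriction of a connected finite abelian \'etale cover $X'\to X$.

The action of $\C^*$ on $X$ has a fixed point, so its orbit maps are null-homotopic and it lifts to $X'$. The group $\mu_{d_p}$ acts on $Y'$ by deck transformations over $Y$, and it fixes the points above $T$. So it acts trivially, and $Y'$ is a component of $(X')^{\mu_{d_p}}$. By Lemma \ref{lem:smith}, $X'$ is not $\F_p$-acyclic, and therefore not $\Z$-acyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BK}]
Every finite \'etale cover of the total space of a homotopy fiber bundle is a $\Z$-homology fiber bundle. So there are no examples with $n\leq4$, by Theorem \ref{thm:A}. For $n\geq5$, see Proposition \ref{prop:ex}(2).
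\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Let $f:X\to E$ be a locally homogeneous morphism to an elliptic curve with $\dim X\leq4$, and assume (B). This condition passes to finite \'etale covers. By \cite[Corollary 3.4]{SY}, every connected finite \'etale cover of $X$ is a $\Z$-homology fiber bundle over $E$. In particular, the Stein factorization of $f$ is \'etale over $E$, and we may assume that $f$ has connected fibers.

Suppose that $f$ has a critical value, and let $U$ be the preimage of a small disc around it. By Theorem \ref{thm:A}, there are a finite abelian group $G$ and a class $\eta\in H^1(U,G)$ whose associated cover is connected and is not a $\Z$-homology fiber bundle over the disc. The sheaf $R^1f_*G$ is a local system with finite stalks. After base change by an isogeny of $E$, it becomes constant, and $\eta$ extends to a global section. The obstruction to lifting this section to $H^1(X,G)$ lies in $H^2(E,G)$. It is killed by a further base change by multiplication with $|G|$. We obtain a connected finite \'etale cover of $X$ which is not a $\Z$-homology fiber bundle over $E$, a contradiction. Hence $f$ is smooth, and (A) holds.

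For $n\geq5$, see Proposition \ref{prop:ex}(3).
\end{proof}

\appendix

\section{Homogeneous examples}

Here we check that the constructions of \cite{CK,SW,CKSW} can be carried out equivariantly. The ideas are due to those papers, and we use the following three results from them.

\begin{itemize}
\item[(a)] Let $\Sigma\to\A^1$ be a projective morphism from a smooth variety with a single critical point. Let $\mu_d$ act on $\Sigma$ over $\A^1$, and freely by translations on an elliptic curve $C$. Suppose that the characteristic polynomial of a generator on the reduced cohomology of the Milnor fiber takes the value $\pm1$ at $1$. Then $(\Sigma\times C)/\mu_d\to\A^1$ is a $\Z$-homology fiber bundle. The condition holds for the natural action of $\mu_{ab}$ on $x^a+y^b$ if $a,b\geq2$ are coprime. See \cite[\S2]{CKSW}.
\item[(b)] Let $P\to B$ be smooth and proper, and let $V\subset P$ be a submanifold of codimension at least two. Then $\operatorname{Bl}_VP\to B$ is smooth, respectively a $\Z$-homology fiber bundle, if and only if $V\to B$ is. See \cite[\S4.1]{CKSW}.
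\item[(c)] A $\Z$-homology fiber bundle with simply connected fibers is a homotopy fiber bundle. If its total space is smooth of dimension at least four and its base is a smooth curve, then it is homotopic to a $C^\infty$-fiber bundle. See \cite[Lemma 5 and Proposition 14]{CKSW}.
\end{itemize}

\begin{proposition}\label{prop:ex}
Non-smooth homogeneous degenerations which are homotopy fiber bundles with simply connected fibers exist
\begin{enumerate}
\item of every weight that has two distinct prime factors;
\item of weight six in every dimension $n\geq5$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(3)] For every $n\geq5$, Conjecture \ref{conj:K} fails for some locally homogeneous morphism from a smooth projective $n$-fold to an elliptic curve.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $d=ab$ with $a,b\geq2$ coprime, and let
\[
\Sigma=\{x^a+y^b=tz^d\}\subset\PP(b,a,1)\times\A^1,\qquad
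\lambda\cdot(x:y:z;\,t)=(\lambda^bx:\lambda^ay:z;\,\lambda^dt).
\]
The surface $\Sigma$ is smooth and avoids the singular points of the weighted projective plane. The only critical point of $t$ on $\Sigma$ is $x=y=t=0$. By (a), $V=(\Sigma\times C)/\mu_d$ is a non-smooth $\Z$-homology fiber bundle over $\A^1$. The group $\C^*$ acts faithfully on $V$ through the first factor, so $V$ is homogeneous of weight $d$.

Embed $V$ equivariantly over $\A^1$ into $\PP^N\times\A^1$, with $N$ large, and blow it up. By (b), the result is a non-smooth $\Z$-homology fiber bundle. Its total space and its smooth fibers are simply connected. So is its special fiber, which is homotopy equivalent to the total space. Now apply (c).

(2) The automorphism $\sigma(u,v)=(v,v/u)$ of $(\C^*)^2$ has order six, and it extends to the toric del Pezzo surface $R$ of degree six. It preserves the form $du\wedge dv/uv$ and the function
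\[
u+v+\frac vu+\frac1u+\frac1v+\frac uv .
\]
The closure $C\subset R$ of a general level set of this function is a smooth anticanonical curve. Since $\sigma$ preserves the residue one-form on $C$, it acts on $C$ by a translation. This translation has order six, because the nontrivial powers of $\sigma$ have only finitely many fixed points in $(\C^*)^2$.

Let $M$ be a $\C^*$-equivariant projective resolution of $(\PP(3,2,1)\times R)/\mu_6$ which is an isomorphism over the smooth locus. This fourfold is unirational, hence simply connected. The group $\mu_6$ acts freely along $C$. So the threefold $V$ from (1), with $(a,b)=(2,3)$, embeds equivariantly into $M\times\A^1$. As in (1), $X=\operatorname{Bl}_V(M\times\A^1)$ has the required properties, and $\dim X=5$. For $n>5$, take the product with $\PP^{n-5}$.

(3) Let $f:X\to\A^1$ be an $n$-dimensional example from (2). Let $L$ be an ample line bundle on an elliptic curve $E$, and let $s\in H^0(E,L^{6})$ be a section with simple zeros. Twisting $f$ by the $\C^*$-torsor of $L$ gives a projective morphism to the total space of $L^{6}$. Let $f':X'\to E$ be its pullback along $s$. Then $X'$ is a smooth projective $n$-fold. The morphism $f'$ is isomorphic to $f$ near each zero of $s$, and it is smooth elsewhere. Since $f'$ has critical points, (A) fails. By (c), $f'$ is homotopic to a $C^\infty$-fiber bundle over $E$, and so (B) holds.
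\end{proof}

\end{document}
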